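\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A pigeonhole proof of the relative Schinzel hypothesis]{A pigeonhole proof of\\ the relative Schinzel hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Schinzel Hypothesis asks that polynomials with no common root and no fixed prime divisor take, at some element of the ring, values with no common divisor. Bodin, D\`ebes and Najib proved it for three classes of unique factorization domains and later, with K\"onig, for all of them. We give a short proof that treats all these rings alike. The required element is a single sum, whose terms are chosen independently by the pigeonhole principle. The proof uses neither Hilbert's Irreducibility Theorem nor the Chinese Remainder Theorem, and has no induction and no division into cases.
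\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Schinzel's Hypothesis (H) \cite{SS58} predicts that finitely many nonconstant irreducible polynomials in $\Zz[y]$ are simultaneously prime at infinitely many integers, unless some prime number divides every value of their product. Bodin, D\`ebes and Najib \cite{BDN20a} studied a variant, over any integral domain, in which the values are only asked to have no common divisor. Throughout, ``no common divisor'' means that every common divisor is a unit, and a {\it prime} of a domain is a nonzero element that generates a prime ideal.

\begin{definition} \label{def:relative}
Let $Z$ be an integral domain and $Q$ its fraction field. Consider nonzero polynomials $P_1,\ldots,P_s\in Z[y]$ ($s\geq 2$) that have no common divisor in $Q[y]$ and are subject to the following {\it Assumption on Values}, labelled as in \cite{BDN20a}:
\vskip 1.5mm

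\noindent
(AV2) {\it for each prime $p$ of $Z$, some value $P_i(z)$ with $z\in Z$ is not divisible by $p$.}
\vskip 1.5mm

\noindent
The ring $Z$ satisfies the {\it relative Schinzel Hypothesis} if every such family admits an element $m\in Z$ for which $P_1(m),\ldots,P_s(m)$ have no common divisor in $Z$.
\end{definition}

Our purpose is to give a simple proof of the following known result.

\begin{theorem} \label{thm:main}
Every Unique Factorization Domain {\rm (UFD)} satisfies the relative Schinzel Hypothesis. In particular, so do:
\vskip 0.5mm

\noindent
{\rm (a)} Principal Ideal Domains,
\vskip 0.5mm

\noindent
{\rm (b)} {\rm UFD}s that contain an infinite field,
\vskip 0.5mm

\noindent
{\rm (c)} polynomial rings $R[u_1,\ldots,u_r]$ $(r\geq 1)$ with $R$ a {\rm UFD}.
\end{theorem}

The rings in (a) and (c) are classically UFDs, so only the first assertion needs a proof.

Cases (a), (b), (c) form the main theorem of \cite[Theorem 1.2]{BDN20a}. For $Z=\Zz$, the result goes back to Schinzel \cite{Sc02}. In \cite{BDN20a}, case (a) comes from the Chinese Remainder Theorem, and case (b) from a choice of $m$ in the infinite field. Case (c) is much harder there. Its proof descends to a finitely generated subring and invokes the Hilbert specialization results of \cite{BDN20b} for fields with a product formula.

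The statement for all UFDs is due to Bodin, D\`ebes, K\"onig and Najib \cite[Theorem 1.3]{BDKN22}, who call the property the {\it coprime} Schinzel Hypothesis. They also treat Dedekind domains, with non-units in place of primes in (AV2). Behajaina, D\`ebes and K\"onig \cite{BDK25} isolate two structural properties behind the UFD case, called (NVA) and (SF), and extend them to Krull domains. Densities of good points over rings of integers of global fields are studied in \cite{BDW26}.

The work closest to ours is \cite[\S 3]{BDKN22}. It separates the relevant primes into two kinds. Those that generate maximal ideals are handled by the Chinese Remainder Theorem. The solution is then corrected at the other primes one after another, using that their residue rings are infinite.\footnote{This outline of \cite[\S 3]{BDKN22} is given from memory.} Our proof needs neither the separation, nor the Chinese Remainder Theorem, nor the successive corrections. If $p_1,\ldots,p_n$ are the primes to be avoided, we take
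\[
m=\sum_{j=1}^n t_j\prod_{h\neq j}p_h ,
\]
and the pigeonhole principle provides each $t_j$ without reference to the others.

Two ingredients are borrowed. The reduction to finitely many primes through a B\'ezout identity is that of \cite[\S 2.1]{BDN20a}. Sums of the above shape are familiar from Lagrange interpolation and from the proof of prime avoidance \cite[Proposition 1.11]{AM69}. What we add is the observation that such a sum already suffices, because Lemma \ref{lem:pigeonhole} applies to finite and infinite residue rings alike.

\smallskip

Section \ref{sec:direct} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:several} is a complement, showing that the method also covers the several-variable setting of \cite{BDKN22}.

\section{The direct approach} \label{sec:direct}

\subsection{The pigeonhole lemma}

\begin{lemma} \label{lem:pigeonhole}
Let $D$ be an integral domain and $a\in D$ a nonzero element. If $f\in D[y]$ takes a nonzero value on $D$, then $f(at)\neq 0$ for some $t\in D$.
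\end{lemma}

\begin{proof}
The set $B$ of roots of $f$ in $D$ is a proper subset of $D$ by assumption. It is finite, as $f$ is a nonzero polynomial over a domain. No set injects into a finite proper subset of itself, so the injective map $t\mapsto at$ does not send $D$ into $B$.
\end{proof}

\subsection{The construction of $m$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z$ be a UFD and let $P_1,\ldots,P_s$ be as in Definition \ref{def:relative}. Clearing denominators in a B\'ezout identity in $Q[y]$ gives
\begin{equation} \label{eq:bezout}
V_1P_1+\cdots+V_sP_s=\delta, \qquad \hbox{with } V_i\in Z[y] \hbox{ and } \delta\in Z\setminus\{0\}.
\end{equation}

Let $p_1,\ldots,p_n$ ($n\geq 0$) be the distinct prime divisors of $\delta$, up to units, and put $a_j=\prod_{h\neq j}p_h$. Then $a_j$ is nonzero in the domain $Z/p_jZ$, and by (AV2) some polynomial $P_{i_j}$ takes a nonzero value on this domain. Lemma \ref{lem:pigeonhole} yields $t_j\in Z$ such that $p_j\nmid P_{i_j}(a_jt_j)$. Set
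\[
m=a_1t_1+\cdots+a_nt_n .
\]
As $p_j$ divides $a_h$ for all $h\neq j$, we have
\begin{equation} \label{eq:avoid}
P_{i_j}(m)\equiv P_{i_j}(a_jt_j)\not\equiv 0 \pmod{p_j}, \qquad j=1,\ldots,n.
\end{equation}

A common divisor of $P_1(m),\ldots,P_s(m)$ divides $\delta$ by \eqref{eq:bezout}, and is divisible by no $p_j$ by \eqref{eq:avoid}. Hence it is a unit.
\end{proof}

\begin{example}
The witnesses supplied by (AV2) cannot always be glued together, which is why we first replace them by multiples of the $a_j$. Take $Z=\Zz[u]$, $P_1=y(y+1)$ and $P_2=\delta=2u$. Then $2\nmid P_1(u)$ and $u\nmid P_1(1)$, but no $m\in Z$ satisfies both $m\equiv u \pmod 2$ and $m\equiv 1\pmod u$. With $(p_1,p_2)=(2,u)$, the proof allows $t_1=t_2=1$. This gives $m=u+2$, and the values $(u+2)(u+3)$ and $2u$ indeed have no common divisor.
\end{example}

\begin{remark}[on the scope of the proof] \label{rem:scope}
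(a) Conclusion \eqref{eq:avoid} persists for all elements of $m+\delta Z$. So there are infinitely many solutions if $Z$ is infinite.
\vskip 1mm

\noindent
(b) The proof is unchanged if some of the $P_i$ are zero. It is also unchanged for the {\it near UFDs} of \cite{BDKN22}: the domains in which every nonzero element has finitely many prime divisors up to units, and every nonzero non-unit has at least one.
\end{remark}

\begin{remark}[on Assumption on Values]
The main theorem of \cite{BDN20a} comes with an addendum: if $Z/pZ$ is infinite for every prime $p$, then (AV2) holds if and only if no prime of $Z$ divides all of $P_1,\ldots,P_s$ in $Z[y]$. As noted there, this is because a polynomial that vanishes everywhere on an infinite domain is zero.
\end{remark}

\section{The case of several variables} \label{sec:several}

The next statement is due to \cite{Sc02} for $Z=\Zz$ and to \cite{BDKN22} for UFDs. We obtain it from the same sum, together with the standard device of restricting to a line.

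\begin{proposition}
Let $Z$ be an infinite {\rm UFD} with fraction field $Q$, and let $\underline y=(y_1,\ldots,y_k)$ with $k\geq 2$. Let $P_1,\ldots,P_s\in Z[\underline y]$ be nonzero polynomials with no common divisor in $Q[\underline y]$. Assume that no prime of $Z$ divides all their values on $Z^k$. Then $P_1(\underline m),\ldots,P_s(\underline m)$ have no common divisor in $Z$ for some $\underline m\in Z^k$.
\end{proposition}

\begin{proof}
Choose $\underline b\in Z^k$ such that $\delta=P_1(\underline b)$ is nonzero. Lemma \ref{lem:pigeonhole} extends to $k$ variables: start from a point where $f$ does not vanish, and replace its coordinates one at a time by multiples of $a$. The construction leading to \eqref{eq:avoid}, which does not use \eqref{eq:bezout}, therefore gives $\underline c\in Z^k$ such that no prime divisor of $\delta$ divides all the $P_i(\underline c)$. Every point of the Zariski-dense set $\underline c+\delta Z^k$ has the same property.

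Let $W\subset \overline Q^{\,k}$ be the set of common zeros of the $P_i$. It does not contain $\underline b$, and it has dimension at most $k-2$ because the $P_i$ have no common divisor. So the lines joining $\underline b$ to the points of $W$ lie in a closed set of dimension at most $k-1$, and we may take $\underline c$ outside this set.

The polynomials $P_i(\underline b+y(\underline c-\underline b))\in Z[y]$ then have no common root in $\overline Q$. They also satisfy (AV2): take $y=0$ for the primes not dividing $\delta$, and $y=1$ for the others. Theorem \ref{thm:main}, with Remark \ref{rem:scope}(b), provides the required point on this line.
\end{proof}

\begin{thebibliography}{BDKN22}

\bibitem[AM69]{AM69}
M.~F. Atiyah and I.~G. Macdonald.
{\it Introduction to Commutative Algebra}.
Addison-Wesley, 1969.

\bibitem[BDK25]{BDK25}
A.~Behajaina, P.~D\`ebes and J.~K\"onig.
Integrally Hilbertian rings and the polynomial Schinzel hypothesis.
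arXiv:2502.09959, 2025.

\bibitem[BDKN22]{BDKN22}
A.~Bodin, P.~D\`ebes, J.~K\"onig and S.~Najib.
The Hilbert-Schinzel specialization property.
{\it J. Reine Angew. Math.}, 785:55--79, 2022. arXiv:2009.07254.

\bibitem[BDN20a]{BDN20a}
A.~Bodin, P.~D\`ebes and S.~Najib.
The relative Schinzel hypothesis.
arXiv:2002.05030, 2020.

\bibitem[BDN20b]{BDN20b}
A.~Bodin, P.~D\`ebes and S.~Najib.
The Schinzel hypothesis for polynomials.
{\it Trans. Amer. Math. Soc.}, 373:8339--8364, 2020.

\bibitem[BDW26]{BDW26}
A.~Behajaina, P.~D\`ebes and M.~Widmer.
Integral specializations of polynomials: Hilbert irreducibility, coprimality, and density.
arXiv:2610.20165, 2026.

\bibitem[Sch02]{Sc02}
A.~Schinzel.
A property of polynomials with an application to Siegel's lemma.
{\it Monatsh. Math.}, 137:239--251, 2002.

\bibitem[SS58]{SS58}
A.~Schinzel and W.~Sierpi\'nski.
Sur certaines hypoth\`eses concernant les nombres premiers.
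{\it Acta Arith.}, 4:185--208, 1958.

\end{thebibliography}

\end{document}
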